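\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{One lifetime or two in the orbital magnetoresistance
of Zn--substituted cuprates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ratio $a$ of the orbital magnetoresistance to $\tan^2\Theta_H$ is studied
as a function of impurity content $y$ in Boltzmann theory. A constant value,
$13.7\pm0.5$, reported for La$_{1.85}$Sr$_{0.15}$Cu$_{1-y}$Zn$_y$O$_4$, has been
taken as evidence for two relaxation rates. We prove that no anisotropic
relaxation time on a closed planar Fermi surface makes $a$ exactly constant
while the Hall coefficient $R_H$ depends on $y$. One such model nevertheless
stays inside the reported error bar for every $y$, while $R_H$ changes nearly
twofold. With scattering--in terms the constancy can be exact: on any generic
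single sheet whose dirty--limit ratio exceeds $1/4$, we construct a positive
collision operator for which $\cot\Theta_H$ is linear in $y$ and $a$ depends on
neither $y$ nor temperature. A different property does separate the two
pictures. If $\cot\Theta_H$ is linear in $y$, additive collision operators make
$\rho R_H^{1/2a}$ concave in $y$, and the exponent is the best possible. Two
additive lifetimes make it strictly convex.
\end{abstract}
\maketitle

It is still unsettled whether the magnetotransport of the cuprates requires a
departure from quasiparticle kinetics. Near optimal doping the resistivity, Hall
angle and orbital magnetoresistance (OMR) are commonly described
\cite{chien,harris} by
\begin{equation}
\rho\propto\Gamma_{tr}=\gamma_{tr}(T)+y,\qquad
\cot\Theta_H\propto\Gamma_H=\gamma_H(T)+y,\qquad
\Delta\rho/\rho=a\tan^2\Theta_H ,
\label{laws}
\end{equation}
with $\gamma_{tr}$ linear and $\gamma_H$ quadratic in $T$. Each rate is scaled
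here so that its impurity part equals the impurity content $y$. These laws are
the signature of the models with two lifetimes at every point of the Fermi
surface \cite{and,col}. They give $R_H\propto K\equiv\Gamma_{tr}/\Gamma_H$, which
falls with $y$ when $\gamma_{tr}>\gamma_H$.

Malinowski {\it et al.} \cite{mal} reported $a=13.7\pm0.5$, independent of $y$,
in films of La$_{1.85}$Sr$_{0.15}$Cu$_{1-y}$Zn$_y$O$_4$. They argued that an
anisotropic Fermi liquid could produce this only by accident, so that two
lifetimes are favored. A later analysis, corrected for strain, found that $a$
decreases with $y$, but kept the $y$--dependence of $a$ as the test of the
theories \cite{mal2}. On the theoretical side the test rests on examples.
Anisotropic scattering can separate $\rho$ from $\cot\Theta_H$ \cite{car}, but in
the cold--spot model $a$ grows with the anisotropy and Matthiessen's rule fails
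\cite{ioffe,sand}. A weakly $T$--dependent $a$ has been obtained numerically from
other anisotropic rates \cite{hussey,kokalj} and from vertex corrections
\cite{kontani}. Recent simulations of the Hubbard model find the ordinary Kohler
rule instead \cite{jin}. None of this work establishes what a $y$--independent
$a$ does or does not imply.

Here we answer that question with four theorems. The first excludes an exactly
constant $a$ for a whole class of anisotropic models, however they are tuned. The
second shows that the reported precision is too low to make use of this. The
third, our main result, shows that even an exactly constant $a$, together with
the exact Hall--angle law, is compatible with a Boltzmann equation on a single
sheet. The fourth gives an optimal test which can replace the constancy of $a$.
The work is analytical and concerns the weak--field limit.

We consider a two--dimensional metal with square symmetry and a fixed band
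structure. On a sheet of the Fermi surface let $s\in[0,2\pi)$ be proportional to
the time along the cyclotron orbit. Put $v=v_x+iv_y$ and $\Omega=-i\,d/ds$, and
write $\av{f}$ for the average over $s$ and $\av{f,g}=\av{f^*g}$. On a single
sheet the relevant functions obey $f(s+\pi/2)=if(s)$. In suitable units the
linearized Boltzmann equation \cite{ziman} gives
\begin{equation}
\sigma_{xx}+i\sigma_{xy}=\av{v,(C+yD-iB\Omega)^{-1}v}
=S_0+iBS_1-B^2S_2+\dots
\label{boltz}
\end{equation}
The operators $C$ and $D$ are symmetric and positive, and describe the
collisions in the host and with the impurities. Isotropic impurity scattering
means $D=1$. With $G=(C+yD)^{-1}$,
\begin{equation}
S_0=\av{v,Gv},\qquad S_1=\av{Gv,\Omega Gv},\qquad
S_2=\av{\Omega Gv,G\,\Omega Gv}.
\label{S}
\end{equation}
Inverting Eq.~(\ref{boltz}), we have
\begin{equation}
\rho=\frac1{S_0},\qquad \tan\Theta_H=\frac{BS_1}{S_0},\qquad
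R_H=\frac{S_1}{S_0^2},\qquad 1+a=\frac{S_0S_2}{S_1^2}.
\label{obs}
\end{equation}
We assume $S_1\ne0$ and choose the sign of the field so that $R_H>0$.

We begin with an anisotropic relaxation time. Then $Gv=\ell e^{i\vartheta}$,
where $\ell$ is the mean free path and $\vartheta$ the direction of the velocity.
In terms of the arc length $l$ and the curvature $\kappa=d\vartheta/dl$,
Eq.~(\ref{S}) takes the known form \cite{ong,harris}
\begin{equation}
S_0=\oint\ell\,dl,\qquad S_1=\oint\kappa\ell^2dl,\qquad
S_2=\oint\ell\,(\kappa^2\ell^2+\ell'^2)\,dl,
\label{rta}
\end{equation}
summed over sheets, up to a common factor. Additive scattering means
$1/\ell=w+yd$, where both $w$ and $d$ may vary around the Fermi surface.

{\it Theorem 1. Let the Fermi surface consist of finitely many closed curves of
bounded curvature, and let $w$ and $d$ be positive and continuously
differentiable. Then $a$ is constant on an interval of $y$ if and only if $w/d$
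has the same value everywhere. In that case $R_H$ does not depend on $y$.}

{\it Proof.} If $w/d=\lambda$ is constant, then $S_j\propto(\lambda+y)^{-j-1}$,
and both $a$ and $R_H$ are constant. For the converse put $\lambda=\min(w/d)$,
$\delta=w/d-\lambda$ and $\epsilon=y+\lambda$, so that
$\ell=1/[d(\delta+\epsilon)]$. The $S_j$ are analytic for $\epsilon>0$. The
identity
\begin{equation}
S_0S_2=(1+a)S_1^2
\label{id}
\end{equation}
therefore extends to all $\epsilon>0$, including the unphysical range $y<0$. We
examine it as $\epsilon\to0$. Let $Z$ be the set where $\delta=0$, and
$m=\int_Z dl/d$. By dominated convergence,
$\epsilon^2S_1\to\int_Z\kappa\,dl/d^2$.

Suppose first that on some sheet $\delta$ vanishes somewhere but not everywhere.
Put $c=1/(4\max d)$. At a zero of $\delta$ we have $\ell\ge4c/\epsilon$, while
$\ell$ stays bounded at any fixed point with $\delta>0$. For small $\epsilon$
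there is thus an arc $I$ along which $\ell$ passes from $2c/\epsilon$ to
$c/\epsilon$ and stays between these values. On this arc
$0<\delta\le\epsilon/(c\min d)$, so its length $|I|$ tends to zero. The Schwarz
inequality gives
\[
S_2\ge\frac c\epsilon\int_I\ell'^2dl\ge\frac{c^3}{\epsilon^3|I|}.
\]
Since $I$ does not meet $Z$, also $S_0\ge(m+c|I|)/\epsilon$. Hence
\[
\epsilon^4S_0S_2\ge c^4+c^3m/|I| .
\]
If $m>0$ this diverges, while $\epsilon^4S_1^2$ is bounded. If $m=0$, then $Z$
has zero length and $\epsilon^4S_1^2\to0$. Both cases contradict
Eq.~(\ref{id}).

It follows that $Z$ is a union of whole sheets. On any other sheets $\delta$ has
a positive minimum, so
\[
\epsilon S_0=m+J\epsilon+O(\epsilon^2),\qquad
\epsilon^2S_1=m_1+O(\epsilon^2),\qquad
\epsilon^3S_2=m_2+O(\epsilon^3).
\]
Here $J=\int dl/(d\,\delta)$ is taken over those other sheets, and $m_2>0$
because a closed curve is not straight. The term of first order in
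Eq.~(\ref{id}) gives $Jm_2=0$. There are therefore no other sheets, and
$\delta=0$ everywhere. $\square$

Zinc lowers $R_H$ in the films by a factor of about 1.6 \cite{mal2}, so an exactly
constant $a$ would rule out this entire class. The drift which Theorem 1 requires
can, however, be small.

{\it Theorem 2. There is a convex Fermi surface, with one anisotropic relaxation
time and isotropic impurity scattering, for which}
\begin{equation}
13.3<a<14.1,\qquad 0.97<\frac{B\cot\Theta_H}{\Gamma_H}<1.02,\qquad
0.98<\frac{\rho}{\Gamma_{tr}}<1.04
\label{window}
\end{equation}
{\it for all $\gamma_{tr}\ge\gamma_H>0$ and all $y\ge0$ with $K\le2$.}

{\it Proof.} We combine the cold corners of Ref.~\cite{car} with the rate profile
of Refs.~\cite{ioffe,sand}. The speed is constant, and the Fermi surface consists
of four short and four long circular arcs, joined with a continuous tangent. The
short arcs make up $1/32$ of the perimeter and $2/3$ of the total turning angle.
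The rate is $\Gamma_c$ on the short arcs. On each long arc it is
$\Gamma_c\cos^2\psi+\Gamma_h\sin^2\psi$, where $\psi$ runs uniformly from 0 to
$\pi$. We set
\[
\Gamma_c=\Gamma_H+\tfrac{8}{29}(\gamma_{tr}-\gamma_H),\qquad
\Gamma_h=\Gamma_H+\tfrac{64}{29}(\gamma_{tr}-\gamma_H).
\]
The rate is then everywhere a positive host term plus $y$. With
$t^2=\Gamma_c/\Gamma_h$, and in units of $\Gamma_c$, we have
$\Gamma_H=(8-t^{-2})/7$ and $\Gamma_{tr}=(5+3t^{-2})/8$. The condition $K\le2$
gives $t^2\ge37/93$, so that $5/8<t\le1$.

On a long arc the substitution $\tan\psi=t\tan\chi$ gives
$\ell=\cos^2\chi+t^2\sin^2\chi$ and $d\psi=t\,d\chi/\ell$. The integrands in
Eq.~(\ref{rta}) become trigonometric polynomials in $\chi$. Taking the perimeter
to be $2\pi$ and dividing by it, we find
\[
S_0=\frac{1+31t}{32},\qquad S_1=\frac{4+t+t^3}{6},\qquad
S_2=\frac{32}{31}\Big(\frac{124}{9}+E\Big),
\]
\[
E=\frac{t\,(3+2t^2+3t^4)}{72}+\frac{(1-t^2)^2(5+6t^2+5t^4)}{8t}.
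\]
The quantities in Eq.~(\ref{window}) are now rational functions of $t$, with the
rounded values
\[
\begin{array}{c|cccc}
t & 5/8 & 3/4 & 7/8 & 1\\ \hline
1+a & 14.388 & 14.896 & 14.822 & 14.337\\
B\cot\Theta_H/\Gamma_H & 1.0096 & 0.9890 & 0.9945 & 1\\
\rho/\Gamma_{tr} & 0.9909 & 1.0216 & 1.0206 & 1
\end{array}
\]
It remains to control them between these points. On $[5/8,1]$, termwise
differentiation gives $|E'|\le6$ and
\[
E''=\tfrac16(t+5t^3)+\tfrac18\big[(10t^{-3}-12t)+t^3(210t^2-80)\big]\in[-1,22].
\]
The second derivatives of the logarithms of $S_0$, $S_1$, $S_2$, $8-t^{-2}$ and
$5+3t^{-2}$ lie, respectively, in
\[
[-2.4,-0.9],\quad[0,1],\quad[-0.3,1.7],\quad[-9.5,0],\quad[1.6,5.6].
\]
For the logarithms of the three rows of the table they therefore lie in
$[-5,1]$, $[-4,9]$ and $[-5,1]$. On an interval of length $1/8$, a function with
second derivative in $[-M_1,M_2]$ is at most $M_1/512$ above its chord and at most
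$M_2/512$ below it. The three rows are thus confined to $[14.30,15.05]$,
$[0.971,1.018]$ and $[0.988,1.032]$. $\square$

A single lifetime can thus follow the first two laws of Eq.~(\ref{laws}) to
within $\pm3\%$, and the third to within the error bar of Ref.~\cite{mal}. We now
restore the scattering--in terms, that is, the vertex corrections. The
obstruction of Theorem 1 then disappears, and neither a special shape nor a
limit on $K$ is needed.

{\it Theorem 3. Take any smooth single sheet on which $v(s)$ has at least three
Fourier components, and whose ratio for purely isotropic scattering is $a>1/4$.
There is a $p_0<1$ with the following property. For each $p\in(p_0,1)$ and all
$\gamma_{tr}\ge\gamma_H>0$ there is a positive collision operator $C$, linear in
$\gamma_{tr}$ and $\gamma_H$ and independent of $y$, such that with $D=1$}
\begin{equation}
\rho\propto\frac{\Gamma_{tr}}{1+p(K-1)},\qquad
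\cot\Theta_H\propto\Gamma_H,\qquad
\Delta\rho/\rho=a\tan^2\Theta_H
\label{exact}
\end{equation}
{\it exactly, for all $y\ge0$. For every $a>1/4$ there are convex sheets with
$p_0=1/(4a)$.}

{\it Proof.} Rescale $v$ and $\Omega$ so that $\av{v,v}=\av{v,\Omega v}=1$. Then
$\|\Omega v\|^2=1+a$. By mirror symmetry we may take $v$, and all the vectors
below, to have real Fourier coefficients, so that all inner products are real.

By hypothesis $v$, $\Omega v$ and $\Omega^2v$ span a three--dimensional space
$V$. Let $v_0\in V$ be the vector with
\begin{equation}
\av{v,v_0}=1,\qquad\av{\Omega v,v_0}=\av{\Omega^2v,v_0}=\tfrac12 .
\label{v0}
\end{equation}
Put $p_0=\max\{1/(4a),\,1-\|v_0\|^{-2}\}$, take $p\in(p_0,1)$, and let $q=1-p$.

We first find a smooth $v_2$, with $\|\Omega v_2\|$ as large as we please, such
that
\begin{equation}
\av{v,v_2}=\av{v_2,v_2}=q,\qquad
\av{\Omega v,v_2}=\av{\Omega^2v,v_2}=q/2,\qquad\av{v_2,\Omega v_2}=0.
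\label{v2}
\end{equation}
All but the last condition hold for $v_2=qv_0+\xi$ if $\xi\perp V$ and
$\|\xi\|^2=q-q^2\|v_0\|^2$, which is positive. The eigenvalues of $\Omega$ are
unbounded in both directions. Given $M$, we can therefore build one such vector
$\xi_+$ from four harmonics with eigenvalues above $M$, and another, $\xi_-$,
from four with eigenvalues below $-M$. Take
$\xi=\xi_+\cos\beta+\xi_-\sin\beta$. Then $\av{v_2,\Omega v_2}$ differs from
$\av{\xi,\Omega\xi}$ by an amount bounded independently of $M$. For large $M$ it
is positive at $\beta=0$ and negative at $\beta=\pi/2$, so it vanishes in between.
Moreover $\|\Omega v_2\|\ge M\|\xi\|-q\|\Omega v_0\|$.

The vector $v_1=v-v_2$ is orthogonal to $v_2$, and $\|v_1\|^2=p$. From
Eq.~(\ref{v2}),
\begin{equation}
\Omega v=\frac{1-q/2}{p}\,v_1+\frac12v_2+h,\qquad
\Omega v_2=\frac{q}{2p}\,v_1+g,
\label{dec}
\end{equation}
where $h$ and $g$ are orthogonal to $v_1$ and $v_2$. Put $\mu=q^2/(4p)$. The
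relations $\av{\Omega v,\Omega v_2}=q/2$ and $\|\Omega v\|^2=1+a$ give
$\av{h,g}=-\mu$ and $\|h\|^2=a-q/(4p)$. With $N=\|g\|^2/\mu$ we can therefore
write
\[
h=-g/N+h_\perp,\qquad h_\perp\perp g,\qquad
\|h_\perp\|^2=ap+r,\qquad r=aq-\frac q{4p}-\frac\mu N .
\]
Since $p>1/(4a)$, and $N$ can be made arbitrarily large, we may assume $r>0$.
There is then a smooth unit vector $e$, orthogonal to $v_1$, $v_2$ and $g$, with
$\av{e,h_\perp}^2=ap$.

Let $\Pi_f$ be the orthogonal projector on $f$. We take a model operator of the
Gross--Jackson type \cite{gross},
\begin{equation}
C=\gamma_{tr}-(\gamma_{tr}-\gamma_H)\,(\Pi_{v_1}+\Pi_e-N\Pi_g).
\label{C}
\end{equation}
The projectors depend only on the sheet and on $p$. Put
$\eta=1-\Gamma_H/\Gamma_{tr}$. The eigenvalue of $C+y$ is $\Gamma_H$ on $v_1$ and
$e$, it is $\Gamma_{tr}(1+N\eta)$ on $g$, and it is $\Gamma_{tr}$ on the
orthogonal complement. In particular $C$ is positive, and
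$\Gamma_HGv=v-\eta v_2$. Equation (\ref{v2}) now gives
\[
S_0=\frac{1-\eta q}{\Gamma_H}=\frac p{\Gamma_H}+\frac q{\Gamma_{tr}},\qquad
S_1=\frac{1-\eta q}{\Gamma_H^2}=\frac{S_0}{\Gamma_H}.
\]
These are the first two relations in Eq.~(\ref{exact}). From Eq.~(\ref{dec}),
\[
\Gamma_H\,\Omega Gv=\Big[1+\frac{q(1-\eta)}{2p}\Big]v_1+\frac12v_2
-\Big(\frac1N+\eta\Big)g+h_\perp .
\]
Adding the contributions of these four orthogonal terms, in the same order, we
obtain
\[
\Gamma_H^2S_2=\Big[\frac p{\Gamma_H}+\frac{q+\mu(1-\eta)}{\Gamma_{tr}}\Big]
+\frac q{4\Gamma_{tr}}+\frac{\mu(1/N+\eta)}{\Gamma_{tr}}
+\Big[\frac{ap}{\Gamma_H}+\frac r{\Gamma_{tr}}\Big].
\]
The terms in $\eta$ and in $1/N$ cancel, and $\mu+q/4=q/(4p)$. What remains is
$\Gamma_H^2S_2=(1+a)S_0$, which is the third relation.

For the last statement take a sheet of constant speed, $v=e^{i\vartheta}$. Let
its curvature $\kappa=\vartheta'\ge0$ be smooth, even and of period $\pi/2$, with
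mean 1 and variance $a$. Then $\Omega v=\kappa v$ and
$\Omega^2v=(\kappa^2-i\kappa')v$. With $\phi=1-(\kappa-1)/(2a)$ and
$\nu=\av{\kappa^2\phi}-\frac12$, the function
$(\phi+i\nu\kappa'/\av{\kappa'^2})\,v$ satisfies the three conditions
(\ref{v0}). Its projection on $V$ is therefore $v_0$, and
\[
\|v_0\|^2\le1+\frac1{4a}+\frac{\nu^2}{\av{\kappa'^2}} .
\]
On a rounded square we can steepen the steps in $\kappa$ while keeping $\kappa$
bounded and its mean and variance fixed. The last term then tends to zero, so
that eventually $1-\|v_0\|^{-2}<1/(4a)$. $\square$

For $a=13.7$ such a sheet allows $p=0.02$. The ratio then stays exactly constant
while $R_H\propto K/[1+p(K-1)]$ changes by any factor less than 50. For $K\le3$
the resistivity also follows Matthiessen's rule to within $\pm2\%$. Since
Eq.~(\ref{exact}) is an identity in the two rates, it continues to hold if the
$T^2$ coefficient of $\gamma_H$ grows with $y$, as found in Ref.~\cite{mal}.

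Equation (\ref{C}) can be written as an ordinary collision integral,
\[
(Cf)(s)=\int\frac{ds'}{2\pi}\,W(s,s')\,[f(s)-f(s')],\qquad
W=\gamma_{tr}+2(\gamma_{tr}-\gamma_H)\,{\rm Re}\,Q ,
\]
where $Q(s,s')$ is the kernel of $\Pi_{v_1}+\Pi_e-N\Pi_g$. The function $W$ is
smooth and symmetric, has the symmetry of the square, and conserves particles.
Because $Q$ averages to zero over $s'$, the total scattering--out rate is
$\Gamma_{tr}$ at every point. The rate $\Gamma_H$ arises entirely from
scattering in. The kernel $W$ is pointwise positive when
$1-\gamma_H/\gamma_{tr}<1/(2\max|Q|)$. Beyond this range the operator remains
positive but $W$ may change sign, as the linearized kernel of
electron--electron collisions can.

The resistivity in Eq.~(\ref{exact}) is not exactly linear in $y$. The next result
shows that such a departure is unavoidable. Its proof uses only the form of
Eq.~(\ref{boltz}), with $Gv$ and $\Omega Gv$ depending smoothly on $y$. It
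therefore covers several bands, energy--dependent distributions, and arbitrary
scattering--in terms in both $C$ and $D$.

{\it Theorem 4. Suppose that, at fixed $T$, $\cot\Theta_H$ is linear or convex on
an interval of $y$, and that $\Delta\rho/\rho\le a\tan^2\Theta_H$ there, with a
constant $a>0$. Then $\rho R_H^{1/2a}$ is concave on this interval. For every $a$
the statement becomes false if the exponent $1/(2a)$ is increased.}

{\it Proof.} Primes now denote $d/dy$, so that $G'=-GDG$. Introduce the inner
product $(f,g)=\av{f,Gg}/S_0$, in which $v$ is a unit vector. Put $X=DGv$ and
$Y=\Omega Gv$. Then
\[
\frac{S_0'}{S_0}=-(v,X),\quad \frac{S_0''}{S_0}=2(X,X),\quad
\frac{S_1}{S_0}=(v,Y),\quad \frac{S_1'}{S_0}=-2\,{\rm Re}(X,Y),\quad
\frac{S_2}{S_0}=(Y,Y).
\]
Let $X_\perp$ and $Y_\perp$ be the parts orthogonal to $v$. By Eq.~(\ref{obs}),
\[
\frac{\rho''}\rho=-2(X_\perp,X_\perp),\qquad
\frac{R_H'}{R_H}=-\frac{2\,{\rm Re}(X_\perp,Y_\perp)}{(v,Y)},\qquad
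\frac{\Delta\rho/\rho}{\tan^2\Theta_H}=\frac{(Y_\perp,Y_\perp)}{(v,Y)^2}.
\]
The first relation gives the classical sign of the deviations from Matthiessen's
rule \cite{ziman}, and the third generalizes the variance formula of
Ref.~\cite{harris}. With $k=1/(2a)$, the Schwarz inequality yields
$\rho''/\rho+k(R_H'/R_H)^2\le0$. Now put $H=\rho/R_H=B\cot\Theta_H$ and
$F=\rho R_H^k=\rho^{1+k}H^{-k}$. Differentiating twice,
\[
\frac{F''}F=(1+k)\Big[\frac{\rho''}\rho+k\Big(\frac{R_H'}{R_H}\Big)^2\Big]
-k\frac{H''}H\le0 .
\]

To show that the exponent is optimal, let $k>1/(2a)$, and choose
$\alpha\in(0,1)$ with $1/(2a)<\alpha/(1-\alpha)<k$. Let $u(s)$ be even and of
period $\pi/2$, and let it rise from 0 to 1 on $[0,\pi/4]$ according to
$du/ds=4u^{1-\alpha}(1-u)^\alpha/\sin\pi\alpha$. Then $u$ has the beta
distribution with parameters $\alpha$ and $1-\alpha$, whose mean is $\alpha$.
Take the convex sheet of constant speed with curvature $\kappa=u/\alpha$, and let
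\[
C=u\gamma_H+(1-u)\gamma_{tr}+\Lambda\Pi_{\rm odd},\qquad D=1,\qquad
\gamma_{tr}>\gamma_H>0 .
\]
Here $\Lambda>0$, and $\Pi_{\rm odd}$ projects on the functions $f$ for which
$f/v$ is odd in $s$. With $\Gamma=u\Gamma_H+(1-u)\Gamma_{tr}$ and
$\Gamma_s=d\Gamma/ds$ we have $Gv=v/\Gamma$ and
$\Omega Gv=(\kappa/\Gamma+i\Gamma_s/\Gamma^2)v$. The first term in the bracket is
even and the second is odd. Euler's beta integral gives
$S_0=\av{1/\Gamma}=\Gamma_H^{-\alpha}\Gamma_{tr}^{\alpha-1}$. Differentiating it
once and twice with respect to $\Gamma_H$ gives $\av{u/\Gamma^2}$ and
$\av{u^2/\Gamma^3}$, and hence
\[
S_1=\frac{S_0}{\Gamma_H},\qquad
S_2=\frac{1+\alpha}{2\alpha}\,\frac{S_0}{\Gamma_H^2}
+\Big\langle\frac{\Gamma_s^2}{\Gamma^4(\Gamma+\Lambda)}\Big\rangle .
\]
Thus $\cot\Theta_H$ is linear in $y$. Since $\Gamma\ge\Gamma_H\ge\gamma_H$, the
ratio of the OMR to $\tan^2\Theta_H$ is at most
$(1-\alpha)/(2\alpha)+\max\Gamma_s^2/(\gamma_H\Lambda)$. For large $\Lambda$ this
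is less than $a$, for all $y\ge0$. On the other hand
$\rho R_H^k=\Gamma_{tr}K^n$ with $n=k(1-\alpha)-\alpha>0$. The second derivative
of this function, divided by the function, is
\begin{equation}
n(1+n)\big(\Gamma_H^{-1}-\Gamma_{tr}^{-1}\big)^2>0,
\label{convex}
\end{equation}
so it is strictly convex. $\square$

Theorem 4 separates the two classes of theories. If the laws (\ref{laws}) hold
exactly with $\gamma_{tr}\ne\gamma_H$, then
$\rho R_H^{1/2a}\propto\Gamma_{tr}K^{1/2a}$, which is strictly convex by
Eq.~(\ref{convex}). No Boltzmann equation of the form (\ref{boltz}) can reproduce
this. The test needs only an upper bound on the ratio, so it also applies when
$a$ drifts, as in Ref.~\cite{mal2}.

The size of the effect follows directly. Dividing by $\Gamma_{tr}$ turns a chord
of $\Gamma_{tr}K^k$, as a function of $y$, into a chord of $z^{-k}$, as a function
of $z=1/K$. For $1\le K\le2$ the relative gap between chord and curve is thus at
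most $k(1+k)2^{k+2}/32$. At $a=13.7$ this is below $0.5\%$, whereas the transport
parameters of the films are known to about $10\%$ \cite{mal2}. The test would be
better made by adding defects in steps to a single specimen, so that the
geometrical factors cancel.

Two limitations should be stated. The models of Theorems 2 and 3 are tuned
constructions which establish what kinetic theory permits. We have not derived
them from a microscopic Hamiltonian, and we do not claim that they describe
La$_{1.85}$Sr$_{0.15}$CuO$_4$. Theorems 1 and 4 assume that the impurities add to
the collision operator without altering the host. They do not cover a change of
the spin fluctuations by zinc \cite{ohno}, or a change of the pseudogap.

In summary, an impurity--independent ratio of the OMR to $\tan^2\Theta_H$ does
not establish two lifetimes. At the reported precision it is compatible with one
anisotropic relaxation time. If it were exact, with $R_H$ depending on $y$, it
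would exclude every such model, but would still be compatible with a
single--sheet Boltzmann equation with vertex corrections. What additive kinetics
cannot imitate is a convex $\rho R_H^{1/2a}$ together with a linear
$\cot\Theta_H$.

\end{document}
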